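\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\UN}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}

\title{A short proof of the shape theorem for Internal DLA on groups of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\footnotetext{{\bf Keywords}: Internal DLA, random walks on groups, Green function}
\footnotetext{{\bf AMS subject classification}: 60B15, 60K35, 82B24}

\begin{abstract}
Blach\`ere and Brofferio proved that, on a finitely generated group of exponential growth, the Internal Diffusion Limited Aggregation driven by a symmetric, finitely supported random walk stays close to the balls of the hitting distance. The inner error is at most logarithmic in the radius, and the outer error is at most of the order of its square root. We give a short proof of this theorem from first principles. Each of the two bounds is obtained by iterating a single inequality, and no heat kernel estimate is used.
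\end{abstract}

\section{Introduction}

Let $\Gamma$ be an infinite, finitely generated group with identity $e$, and let $S^1,S^2,\dots$ be independent copies of an irreducible random walk on $\Gamma$ started at $e$. The Internal Diffusion Limited Aggregation (Internal DLA) is the sequence of random sets given by
\begin{itemize}
\item $A(0)=\emptyset$,
\item $A(j)=A(j-1)\cup\{a_j\}$, where $a_j$ is the first point outside $A(j-1)$ visited by $S^j$.
\end{itemize}
Thus $A(1)=\{e\}$, and the cluster $A(j)$ has exactly $j$ points.

The model goes back to Diaconis and Fulton \cite{DF}. For the simple random walk on $\Z^d$, Lawler, Bramson and Griffeath \cite{LBG} showed that the cluster is asymptotically a Euclidean ball. Its fluctuations were bounded by Lawler \cite{La}, and then much more precisely by Asselah and Gaudilli\`ere \cite{AG} and by Jerison, Levine and Sheffield \cite{JLS1,JLS2}. Groups of exponential growth were treated by Blach\`ere and Brofferio \cite{BB}, whose result was extended to a class of non-amenable graphs by Huss \cite{Hu}.

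To describe the shape, Blach\`ere and Brofferio introduced the hitting distance $d(x,y)=-\ln F(x,y)$, where $F(x,y)$ is the probability that the walk started at $x$ ever visits $y$. Let $K$ be the largest length of a step for this distance, $B(r)$ the ball of radius $Kr$ around $e$, and $V(r)$ its cardinality. Their theorem says that, for $C_I>3/K$ and $C_O>2$, almost surely
$$
B(n-C_I\ln n)\subset A(V(n))\subset B(n+C_O\sqrt n)
$$
for all large $n$. The purpose of this article is to give a simpler proof (Theorem~\ref{shape}). It has three steps.

The first step bounds by $C(\ln 2N)^3$ the mean time that the walk spends in a set of $N$ points. This bound is known: it is credited to Revelle in \cite{BB}, and appears also in Benjamini and Yadin \cite{BY}. Both papers deduce it from the bound $C\exp(-ck^{1/3})$ on the $k$-step transition probabilities, a theorem of Varopoulos \cite{Va}. We bypass that theorem by observing that a set of $m$ points is moved off itself by some translation of word length $O(\ln m)$, and applying this to the level sets of the Green function. The use of translations comes from Coulhon and Saloff-Coste \cite{CSC}. Following a potential along its ordered values is the method of the resistance bounds of Benjamini and Kozma \cite{BK} and of Lyons, Morris and Schramm \cite{LMS}.

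The second step is the inner bound. The proof in \cite{BB}, modelled on \cite{LBG,La}, lets the walks run on after they have settled. It writes the number of useful visits to a point $z$ as a difference of two dependent sums, separates them by the Cauchy--Schwarz inequality, and dominates the second by conditionally independent variables. We only follow the quantity $\sum_{a\in A(j)}F(a,z)$. As long as $z$ is vacant, each particle increases it by $F(e,z)$ on average, whereas by the first step it can never exceed $C(\ln 2j)^3$. So $z$ cannot stay vacant for long. Summing a hitting probability over the cluster is the idea behind the martingales of \cite{JLS1,JLS2}. Here the deterministic bound on the sum replaces all estimates of quadratic variation.

The third step is the outer bound, for which we streamline the first moment recursion of \cite{LBG,BB}. Counting the particles outside a ball, rather than on a sphere, removes the time variable from the recursion. We obtain every $C_O>\sqrt2$; this constant can also be extracted from the estimates in \cite{BB}.

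Section~\ref{walks} sets up the notation, carries out the first step and estimates the volume of the balls. Section~\ref{limit} states the shape theorem and proves its two inclusions. No result from the literature is used in these proofs.

\section{Symmetric random walks and the hitting distance}\label{walks}

Let $\mu$ be a symmetric probability measure on $\Gamma$ whose support $\cS$ is finite and generates $\Gamma$. Write $|x|$ for the word length of $x$ with respect to $\cS$. We assume that $\Gamma$ has exponential growth: for some $c>0$ and all integers $r\ge0$,
\begin{equation}\label{growth}
\#\{x:\ |x|\le r\}\ge\exp(cr).
\end{equation}
The letter $C$ denotes positive constants that depend only on $\Gamma$ and $\mu$ and may change from one occurrence to the next.

The random walk $S(\cdot)$ jumps from $x$ to $xs$ with probability $\mu(s)$, and starts at $e$ unless stated otherwise. Its hitting probabilities and Green function are
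$$
F(x,y)=\P^x[\,S(k)=y\text{ for some }k\ge0\,],\qquad G(x)=\sum_{k\ge0}\P[S(k)=x].
$$
We put $F(x)=F(e,x)$, so that $F(x,y)=F(x^{-1}y)$ and $F(x)\le G(x)$. As in \cite{BB}, set $d(x,y)=-\ln F(x,y)$ and $K=\max_{s\in\cS}d(e,s)$, and for real $r$ define
$$
B(r)=\{x:\ d(e,x)\le Kr\}=\{x:\ F(x)\ge\exp(-Kr)\},\qquad V(r)=\#B(r).
$$
The strong Markov property gives $F(xs)\ge F(x)F(s)$. Hence
\begin{equation}\label{step}
x\in B(r)\text{ and }s\in\cS\quad\Longrightarrow\quad xs\in B(r+1).
\end{equation}

For finitely supported functions $u,v$ on $\Gamma$, let $\|u\|^2=\sum_xu(x)^2$, let $Pv(x)=\sum_s\mu(s)v(xs)$, and let
\begin{align*}
\cE(u,v)&=\frac12\sum_{x\in\Gamma}\sum_{s\in\cS}\mu(s)\big(u(x)-u(xs)\big)\big(v(x)-v(xs)\big)\\
&=\sum_{x\in\Gamma}u(x)\big(v(x)-Pv(x)\big).
\end{align*}
The two expressions agree because $\mu$ is symmetric. The growth assumption enters only through the following Faber--Krahn inequality.

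\begin{lem}\label{FK}
If the support of $u$ has at most $m$ points, where $m\ge2$, then
$$
\|u\|^2\le C(\ln m)^2\,\cE(u,u).
$$
\end{lem}

\begin{proof}
Let $U$ be the support of $u$, and write $u_y(x)=u(xy)$. The set $U^{-1}U$ has at most $m^2$ elements, so by \eqref{growth} there is a point $y\notin U^{-1}U$ with $|y|\le C\ln m$. The supports of $u$ and $u_y$ are then disjoint. Writing $y$ as a product of $|y|$ generators, and using the triangle inequality and the invariance of $\|\cdot\|$ under translations, we get
$$
2\|u\|^2=\|u-u_y\|^2\le|y|^2\max_{s\in\cS}\|u-u_s\|^2\le\frac{2|y|^2}{\min_{s\in\cS}\mu(s)}\,\cE(u,u).\qedhere
$$
\end{proof}

\begin{pro}\label{occ}
For every set $A\subset\Gamma$ with $N\ge1$ elements,
$$
\sum_{x\in A}F(x)\le\sum_{x\in A}G(x)\le C(\ln 2N)^3.
$$
\end{pro}

\begin{proof}
Fix $T\ge1$ and let $g(x)=\sum_{k<T}\P[S(k)=x]$. This function has finite support and, by the symmetry of $\mu$,
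$$
g-Pg=\UN_{\{e\}}-\P[S(T)=\cdot\,]\le\UN_{\{e\}}.
$$
Let $g_1\ge g_2\ge\cdots$ be the values of $g$, listed with multiplicity; they vanish from some rank on. Given $m\ge1$, put
$$
\delta=g_m-g_{2m},\qquad u=\min(g,g_m)-\min(g,g_{2m}).
$$
Then $0\le u\le\delta$, the value $\delta$ is taken at $m$ points at least, and the support of $u$ has fewer than $2m$ points. Since $u$ is a nondecreasing $1$-Lipschitz function of $g$, a term by term comparison gives $\cE(u,u)\le\cE(u,g)$. Moreover $\cE(u,g)\le u(e)\le\delta$. Lemma~\ref{FK} now yields $m\delta^2\le C(\ln2m)^2\delta$, that is,
$$
g_m-g_{2m}\le C\,\frac{(\ln 2m)^2}{m}.
$$
Adding these inequalities for $m,2m,4m,\dots$, we find
\begin{equation}\label{rank}
g_m\le C\,\frac{(\ln 2m)^2}{m}\sum_{i\ge0}\frac{(i+1)^2}{2^i}\le C\,\frac{(\ln 2m)^2}{m}.
\end{equation}
Therefore $\sum_{x\in A}g(x)\le g_1+\dots+g_N\le C(\ln2N)^3$. The constant does not depend on $T$, and we let $T\to\infty$.
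\end{proof}

The volume of the balls follows, as in \cite{BB}.

\begin{pro}\label{vol}
We have $K>0$ and, for every integer $n\ge1$,
$$
\exp(K(n-1))\le V(n)\le Cn^3\exp(Kn).
$$
\end{pro}

\begin{proof}
If $B(n)$ contains $N$ distinct points, Proposition~\ref{occ} gives
$$
N\exp(-Kn)\le C(\ln2N)^3\le C\sqrt N.
$$
So $B(n)$ is finite and $\ln 2V(n)\le Cn$. The first inequality, with $N=V(n)$, is then the upper bound. If $K$ were zero, all the balls would coincide and \eqref{step} would force them to equal $\Gamma$, which is infinite.

The walk almost surely leaves the finite set $B(n-1)$, and by \eqref{step} it does so at a point of $B(n)$. Hence
$$
1\le\sum_{x\in B(n)\setminus B(n-1)}F(x)\le V(n)\exp(-K(n-1)).\qedhere
$$
\end{proof}

\begin{remk}
From \eqref{rank} one also gets $\min_AG\le C(\ln2N)^2/N$ for every set $A$ of $N$ points. This improves the factor $n^3$ of Proposition~\ref{vol} to $n^2$, but we shall not need it.
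\end{remk}

\section{The limiting shape}\label{limit}

We can now prove the theorem of Blach\`ere and Brofferio \cite[Theorem 3.1]{BB}, where it is stated for $C_O>2$.

\begin{thm}\label{shape}
Let $\Gamma$ be a finitely generated group of exponential growth, and let $A(\cdot)$ be the Internal DLA driven by a symmetric, irreducible, finitely supported random walk on $\Gamma$. Let $C_I>3/K$ and $C_O>\sqrt2$. Then, almost surely, for all sufficiently large integers $n$,
$$
B(n-C_I\ln n)\subset A(V(n))\subset B(n+C_O\sqrt n).
$$
\end{thm}

By the Borel--Cantelli lemma, it is enough to show that each inclusion fails with a probability that is summable in $n$. Throughout the proof we write $N=V(n)$. Proposition~\ref{vol} gives
\begin{equation}\label{logN}
\ln N=Kn+O(\ln n).
\end{equation}
Recall that the walk $S^{j+1}$ is independent of $A(j)$, and that $a_{j+1}$ is its exit point from $A(j)$.

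\subsection{Proof of the inner inclusion}

Fix $z\in\Gamma$ and define
$$
W_j=\UN_{\{z\notin A(j)\}}\exp\Big(-\sum_{a\in A(j)}F(a,z)\Big).
$$
Then $W_0=1$ and $W_{j+1}\le W_j\exp(-F(a_{j+1},z))$. If $z\notin A(j)$, the walk $S^{j+1}$ cannot visit $z$ before its exit time from $A(j)$. The strong Markov property at that time gives
$$
\E\big[F(a_{j+1},z)\,\big|\,A(j)\big]=F(z)\qquad\text{on }\{z\notin A(j)\}.
$$
Since $W_j$ vanishes off this event and $\exp(-t)\le1-t/2$ for $0\le t\le1$, it follows that
$$
\E[W_{j+1}]\le\big(1-\tfrac12F(z)\big)\,\E[W_j].
$$
Hence $\E[W_N]\le\exp(-\frac12NF(z))$. On the other hand, Proposition~\ref{occ} applied to the set $\{a^{-1}z:\ a\in A(N)\}$ shows that $\sum_{a\in A(N)}F(a,z)\le C(\ln2N)^3$. Therefore
\begin{equation}\label{inner}
\P[z\notin A(N)]\le\exp\Big(C(\ln2N)^3-\tfrac12NF(z)\Big).
\end{equation}

If $z\in B(n-C_I\ln n)$, then $F(z)\ge n^{KC_I}\exp(-Kn)$, so Proposition~\ref{vol} gives $NF(z)\ge\exp(-K)\,n^{KC_I}$. There are at most $N$ such points. By \eqref{logN} and \eqref{inner},
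$$
\P\big[B(n-C_I\ln n)\not\subset A(N)\big]\le\exp\Big(Cn^3-\tfrac12\exp(-K)\,n^{KC_I}\Big),
$$
which is summable because $KC_I>3$.

\subsection{Proof of the outer inclusion}

For real $r\ge0$, let
$$
\nu(r)=\E\big[\#\big(A(N)\setminus B(r)\big)\big]\le N.
$$
Let $0\le j<N$. If $a_{j+1}\notin B(r+1)$, then $a_{j+1}\ne e$, and by \eqref{step} the last position of $S^{j+1}$ before its exit lies in $A(j)\setminus B(r)$. This walk is independent of $A(j)$, and it hits a given point outside $B(r)$ with probability at most $\exp(-Kr)$. As $A(j)\subset A(N)$, we get $\P[a_{j+1}\notin B(r+1)]\le\exp(-Kr)\,\nu(r)$. Summing over $j$,
$$
\nu(r+1)\le N\exp(-Kr)\,\nu(r).
$$
We iterate this inequality from the radius $\rho=(\ln N)/K$. The successive factors are $1,\exp(-K),\exp(-2K),\dots$, so for every integer $p\ge0$,
\begin{equation}\label{outer}
\P\big[A(N)\not\subset B(\rho+p)\big]\le\nu(\rho+p)\le N\exp\big(-\tfrac12Kp(p-1)\big).
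\end{equation}

For large $n$, take $p=\lfloor n+C_O\sqrt n-\rho\rfloor$, which is $C_O\sqrt n+O(\ln n)$ by \eqref{logN}. Then \eqref{outer} becomes
$$
\P\big[A(N)\not\subset B(n+C_O\sqrt n)\big]\le\exp\Big(-K\big(\tfrac12C_O^2-1\big)n+o(n)\Big),
$$
which is summable because $C_O>\sqrt2$. This completes the proof of Theorem~\ref{shape}.\qed

\end{document}
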